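\documentclass{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\title{Morse--Smale transversality for the heat flow\\ by local potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Ww}{\mathcal{W}}
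\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\newcommand{\step}[1]{\par\vspace{.1cm}\noindent{\bf Step #1.}}

\begin{document}
\maketitle

\begin{abstract}
We prove that the heat flow on the loop space of a closed Riemannian
manifold is Morse--Smale for a generic potential. This answers a question
of Salamon and Weber and removes the abstract perturbations from heat flow
homology. More generally, a generic change of the potential inside an
arbitrary open set makes regular every trajectory that passes through this
set and connects nondegenerate critical points. The latter result holds
for the harmonic map heat flow with closed domain of any dimension.
\end{abstract}

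\tableofcontents

\section{Introduction}

Fix a closed Riemannian manifold $M$ and write $S^1=\R/\Z$. A
{\bf potential} $V\in C^\infty(S^1\times M)$, with $V_t:=V(t,\cdot)$,
determines the action functional
$$
  \Ss_V(x)=\int_0^1\Bigl(\tfrac12\abs{\dot x(t)}^2-V_t(x(t))\Bigr)\,dt
$$
on the space $\Lambda M$ of free loops of class $W^{1,2}$. Let $\Pp(V)$ be
its set of critical points and $\Pp^a(V)$ the subset of those of action at
most $a$. The downward $L^2$ gradient flow is the {\bf heat equation}
\begin{equation}\label{eq:heat-loop}
  \p_su-\nabla_t\p_tu-\nabla V_t(u)=0,\qquad u:\R\times S^1\to M.
\end{equation}
A {\bf connecting trajectory} is a smooth solution such that $u(s,\cdot)$
tends in $C^1$ to critical points $x^\pm$ as $s\to\pm\infty$. It is
{\bf regular} if the linearization $\Dd_u$ of the equation is onto. We say
that $\Ss_V$ is {\bf Morse--Smale below level \boldmath$a$} if the elements
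of $\Pp^a(V)$ are nondegenerate and all trajectories between them are
regular. It is {\bf Morse--Smale} if this holds for every $a$.

Nondegeneracy of the critical points is a generic property of
$V$~\cite{W0}. Whether the Morse--Smale condition is generic as well was
stated as an open question by Salamon and Weber~\cite[sec.~1]{SW} and again
by Weber~\cite[sec.~1]{W1}. In its absence the heat flow complex
of~\cite[thm.~1.1]{W1} is defined only after adding to $\Ss_V$ an abstract
perturbation. This is a nonlocal function on the loop space, chosen for a
given level $a$, and the trajectories being counted no longer
solve~(\ref{eq:heat-loop}). Such perturbations are also used in the
computation of the homology in~\cite{W2}. We show that they can be
dispensed with.

\begin{theorem}\label{thm:main}
For every $a\in\R$ the potentials for which $\Ss_V$ is Morse--Smale below
level $a$ form an open and dense subset of $C^\infty(S^1\times M)$. Hence
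$\Ss_V$ is Morse--Smale for a residual set of potentials.

For every potential in this set, the signed count of the solutions
of~(\ref{eq:heat-loop}) of index difference one, modulo time shift, is a
boundary operator on the free abelian group generated by $\Pp(V)$. If $a$
is a regular value or $a=\infty$, then the subcomplex generated by
$\Pp^a(V)$ computes the singular homology of
$\{\Ss_V\le a\}\subset\Lambda M$.
\end{theorem}

The first paragraph is the new part. The second one follows from it
by~\cite{W1,W2}. We obtain density from a stronger result, in which the
potential may be changed only on a prescribed open set and the circle is
replaced by any closed manifold.

\subsection{Perturbations}

Let $\Sigma$ be a closed connected Riemannian manifold of positive
dimension, with points denoted by $t$, and set $Z:=\R\times\Sigma$. For
$V\in C^\infty(\Sigma\times M)$ and $x:\Sigma\to M$ set
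$\Ss_V(x):=\int_\Sigma(\frac12\abs{dx}^2-V_t(x))$. With
$\tau(x)=\tr\nabla dx$ the tension field, the heat equation reads
\begin{equation}\label{eq:heat}
  \p_su-\tau(u_s)-\nabla V_t(u)=0,\qquad u:Z\to M,
\end{equation}
where $u_s:=u(s,\cdot)$. By critical points we mean smooth solutions of
$\tau(x)+\nabla V_t(x)=0$. The Hessian, the linearized operator, and its
formal adjoint are
\begin{gather*}
  A_x\xi=-\Delta\xi-\tr R(\xi,dx)dx-\nabla_\xi\nabla V_t(x),\\
  \Dd_u=\nabla_s+A_{u_s},\qquad \Dd_u^*=-\nabla_s+A_{u_s}.
\end{gather*}
Here $\Delta$ is the trace of the second covariant derivative along
$\Sigma$. A critical point $x$ is {\bf nondegenerate} if $\ker A_x=0$. The
definitions above carry over; the function spaces for $\Dd_u$ are given in
section~\ref{sec:fredholm}.

For an open set $U\subset\Sigma\times M$ our perturbations are the elements
of
$$
  \Yy(U):=\{v\in C^\infty(\Sigma\times M)\mid
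  \text{$v$ and all its derivatives vanish outside $U$}\}.
$$
This is a Fr\'echet space. We say that $x$ {\bf meets} $U$ if its graph
intersects $U$, and that $u$ meets $U$ if the image of
$$
  \hat u:Z\to\Sigma\times M,\qquad \hat u(s,t):=(t,u(s,t)),
$$
intersects $U$. Otherwise they {\bf avoid} $U$.

\subsection{Main results}

\begin{theorem}[Local transversality]\label{thm:local}
Fix a potential $V_0\in C^\infty(\Sigma\times M)$ and an open set
$U\subset\Sigma\times M$. Then all $V$ in a residual subset of
$V_0+\Yy(U)$ have the following properties.
\begin{enumerate}
\item[\rm(i)] Every critical point of $\Ss_V$ that meets $U$ is
nondegenerate.
\item[\rm(ii)] Every trajectory that connects nondegenerate critical points
and meets $U$ is regular.
\end{enumerate}
\end{theorem}

Solutions that avoid $U$, and their linearized operators, are the same for
all $V\in V_0+\Yy(U)$. The limits of such a trajectory avoid $U$ too.
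So the theorem makes regular everything that the perturbation can affect,
and we obtain an exact criterion.

\begin{corollary}\label{cor:criterion}
The following are equivalent.
\begin{enumerate}
\item[\rm(a)] $\Ss_V$ is Morse--Smale for some $V\in V_0+\Yy(U)$.
\item[\rm(b)] $\Ss_V$ is Morse--Smale for a residual set of
$V\in V_0+\Yy(U)$.
\item[\rm(c)] The critical points of $\Ss_{V_0}$ that avoid $U$ are
nondegenerate and its connecting trajectories that avoid $U$ are regular.
\end{enumerate}
In particular, {\rm(b)} holds for every $V_0$ if $U=\omega\times M$ with
$\omega\subset\Sigma$ open and nonempty.
\end{corollary}

The abstract perturbations of~\cite[thm.~1.14]{W1} leave the critical
points below a given level untouched. Potentials can do this too.

\begin{corollary}[Fixed critical points]\label{cor:fixed}
Let $\Sigma=S^1$, let $I\subset S^1$ be a nonempty open interval, and
assume that the elements of $\Pp^a(V_0)$ are nondegenerate. Then there are
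an open set $U$, whose closure lies in $I\times M$ and is disjoint from
their graphs, and an open neighborhood $\Oo$ of zero in $\Yy(U)$ such that
$$
  \Pp^a(V_0+v)=\Pp^a(V_0)\qquad\text{for all $v\in\Oo$},
$$
and $\Ss_{V_0+v}$ is Morse--Smale below level $a$ for an open and dense set
of $v\in\Oo$.
\end{corollary}

\begin{remark}[Dependence on $t$ is needed]
Let $\Sigma=S^1$ and $n=\dim M\ge2$. Then part~(ii) of
theorem~\ref{thm:local} fails for generic $V\in C^\infty(M)$. Indeed, take
a Morse function $f$ with a downward gradient line from a local maximum
$q^-$ to a critical point $q^+$ of index $n-1$. Set $V=-\chi\circ f$ with
$\chi'>0$. After reparametrization the line solves~(\ref{eq:heat-loop}).
The eigenvalues of $A_{q^\pm}$ are $4\pi^2k^2+\chi'(f(q^\pm))\lambda$,
where $k\in\Z$ and $\lambda$ is an eigenvalue of the Hessian of $f$. For
$\chi'(f(q^-))$ small and $\chi'(f(q^+))$ large and generic, both constant
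loops are nondegenerate, of Morse index $n$ and at least $3(n-1)$,
respectively. The Fredholm index of $\Dd_u$ is their
difference~\cite[thm.~1.10]{W1}, so it is negative. All of this persists
for nearby $V\in C^\infty(M)$, since the unstable manifold of $q^-$ in $M$
is open. For a related obstruction caused by symmetry see~\cite{Po}.
\end{remark}

\begin{remark}
Theorem~\ref{thm:local} also holds for $M=\R^n$, that is for gradient
reaction--diffusion systems, with the $C^\infty_{loc}$ topology on
potentials. Add the bounds $\abs x\le N$ and $\abs u\le N$ to the
definitions in section~\ref{sec:compact}; then the proof takes place in a
compact part of $M$. For $\dim\Sigma\ge2$ the heat flow may blow up, and we
make no claim about a chain complex.
\end{remark}

\subsection*{Earlier work}

For scalar parabolic equations on an interval transversality is automatic,
by Henry~\cite{H1} and Angenent~\cite{An}. The closest predecessor of
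theorem~\ref{thm:local} is due to Brunovsk\'y and Pol\'a\v{c}ik~\cite{BP}.
They prove that the scalar Dirichlet problem $\p_su=\Delta u+f(t,u)$ is
Morse--Smale for generic $f$. Brunovsk\'y, Joly, and Raugel~\cite{BJR}
prove generic transversality for nonlinearities $f(t,u,d_tu)$ and discuss
extensions to systems. They show that $s\mapsto(u,d_tu)(s,t)$ is injective
at most points and localize the perturbation by its dependence on $d_tu$,
which a potential does not have. Proposition~\ref{prop:sheets} is a variant
of their injectivity property and of the theorem of Floer, Hofer, and
Salamon~\cite{FHS} on regular points.

That a failure of surjectivity of the universal operator is harmless if it
has infinite codimension is an idea of Henry~\cite{H2}. He also used
rapidly oscillating functions to verify such a condition, for perturbations
of the boundary. Wendl's treatment of Petri's condition~\cite{We} is in the
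same spirit, and lemma~\ref{le:sard} is a version of this principle. The
effect we exploit is that a wiggly potential slows down a gradient flow;
compare~\cite{ACJ}. The exhaustion by compact families of trajectories is
the argument of Taubes described in~\cite[ch.~3]{MS}.

\subsection{Overview}

A change of $V$ near $(t,q)$ is felt by a trajectory at every time $s$ with
$u(s,t)=q$. The first order effects of these passages on the cokernel of
$\Dd_u$ might cancel, and we do not exclude this. Instead we compute the
second order effect of a perturbation $k^{-1}\alpha\sin(k\sigma)$, where
the phase $\sigma$ equals $s$ along one chosen passage. Along this passage
the forcing oscillates in time only and the response has size $k^{-1}$.
Along all others it oscillates in space and the heat operator damps the
response to size $k^{-2}$. So one passage dominates, and the second
variation has infinite rank.

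Section~\ref{sec:heat} collects the standard analysis.
Section~\ref{sec:UC} constructs the phase $\sigma$ from unique
continuation. Section~\ref{sec:trans} proves theorem~\ref{thm:local}, and
section~\ref{sec:homology} deduces theorem~\ref{thm:main} and
corollary~\ref{cor:fixed}. Results of~\cite{W1} are quoted with the
numbering of the 2010 preprint.

\begin{notation}
We write $d_t$ and $\nabla_t$ for the full derivative in the directions of
$\Sigma$. For a function $h$ on $\Sigma\times M$ the symbol $\nabla h$ is
the gradient along $M$, and $\nabla h(u)$ is its value at $\hat u$. We fix
an isometric embedding $M\subset\R^L$. The constant $c$ may change from
line to line.
\end{notation}

\section{The heat equation and its linearization}\label{sec:heat}

\subsection{Apriori estimates and exponential decay}

In $\R^L$ equation~(\ref{eq:heat}) takes the form
\begin{equation}\label{eq:embedded}
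  \p_su-\Delta u=\Gamma(u)(d_tu,d_tu)+\nabla V_t(u)
\end{equation}
with $\Gamma$ smooth. If $d_tu$ is bounded, so is the right hand side. The
interior $L^p$ and Schauder estimates for the heat
operator~\cite[ch.~IV]{LSU} then give the following.

\begin{lemma}\label{le:apriori}
If $u$ solves~(\ref{eq:heat}) on $Z$ and $\abs{d_tu}\le N$, then each
derivative of $u$ is bounded on $Z$, uniformly for $V$ in a bounded subset
of $C^\infty(\Sigma\times M)$.
\end{lemma}

Thus a connecting trajectory converges to its limits in $C^\infty(\Sigma)$.
Let $u$ be a solution with bounded derivatives and $\zeta$ a small vector
field along $u$. Set $\tilde u=\exp_u\zeta$ and let $E(\zeta)$ be the
derivative of $\exp_u$ at $\zeta$. The only terms in
$\p_s\tilde u-\tau(\tilde u)$ that involve $\nabla_s\zeta$ or second
derivatives of $\zeta$ are $E(\zeta)(\nabla_s\zeta-\Delta\zeta)$. Hence
\begin{equation}\label{eq:chart}
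  E(\zeta)^{-1}\bigl(\p_s\tilde u-\tau(\tilde u_s)-\nabla V_t(\tilde u)\bigr)
  =\Dd_u\zeta+\Nn(\zeta,\nabla_t\zeta).
\end{equation}
Here $\Nn$ is a smooth fibre preserving map which vanishes with its first
derivative on the zero section. All its derivatives are bounded near the
zero section, uniformly over $Z$.

Apply this to a nondegenerate critical point $x$ and to $\zeta$ independent
of $s$. The elliptic estimate for $A_x$ absorbs the quadratic term and
gives
\begin{equation}\label{eq:isolated}
  \norm\zeta_{H^2}\le c\,\norm{\tau(\exp_x\zeta)+\nabla V_t(\exp_x\zeta)}_2
  \qquad\text{if $\norm\zeta_{C^1}\le\delta$}.
\end{equation}
The constants $c,\delta>0$ depend only on $x$, $A_x$, and a $C^3$ bound for
$V$. In particular $x$ is an isolated critical point.

\begin{lemma}[Exponential decay]\label{le:decay}
If $u$ connects nondegenerate critical points, then $\p_su$ and all its
derivatives decay exponentially as $\abs s\to\infty$.
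\end{lemma}

\begin{proof}
For large $s$ write $u_s=\exp_{x^+}\zeta_s$. Taylor's formula at the
critical point $x^+$ and~(\ref{eq:isolated}) give
$$
  e(s):=\int_s^\infty\norm{\p_su_r}_2^2\,dr=\Ss_V(u_s)-\Ss_V(x^+)
  \le c\norm{\zeta_s}_{H^1}^2\le c\norm{\p_su_s}_2^2=-c\,e'(s).
$$
So $e$ decays exponentially. Now interpolate on $[s,s+1]\times\Sigma$ with
the bounds of lemma~\ref{le:apriori}. The negative end is treated in the
same way.
\end{proof}

\subsection{The Fredholm operator}\label{sec:fredholm}

For $m\ge0$ let $\Ll^m$ be the Hilbert space of vector fields $\xi$ along
$u$ with $\nabla_t^j\xi\in L^2(Z)$ for $0\le j\le m$, and set
$$
  \Ww^m:=\{\xi\in\Ll^{m+2}\mid\nabla_s\xi\in\Ll^m\}.
$$
Recall that $\Ww^m$ embeds in $L^\infty(\R,H^{m+1})$ and that restriction
$\Ww^0\to L^2([-R,R]\times\Sigma)$ is compact. We call $u$ regular if
$\Dd_u:\Ww^0\to L^2$ is onto. For loops this agrees with the definition by
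$L^p$ spaces in~\cite{W1}; see remark~2.20 there. The next result is
standard (compare~\cite{RS} and~\cite[sec.~2.4]{W1}).

\begin{proposition}[Fredholm]\label{prop:fredholm}
Let $u$ connect nondegenerate critical points. Denote by $K$ and $C$ the
spaces of bounded smooth solutions of $\Dd_u\xi=0$ and $\Dd_u^*\eta=0$,
respectively. They have finite dimension and lie in every $\Ww^m$. The
operator $\Dd_u:\Ww^m\to\Ll^m$ has kernel $K$ and range
$\Ll^m\cap C^\perp$, where $\perp$ refers to $L^2$. In particular $u$ is
regular if and only if $C=0$. Stationary trajectories at nondegenerate
critical points are regular.
\end{proposition}

\begin{proof}
The coefficients of $\Dd_u$ have bounded derivatives. So by parabolic
regularity, $\xi\in L^2$ and $\Dd_u\xi\in\Ll^m$ in the weak sense imply
\begin{equation}\label{eq:regularity}
  \norm\xi_{\Ww^m}\le c\bigl(\norm{\Dd_u\xi}_{\Ll^m}+\norm\xi_2\bigr).
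\end{equation}
At a nondegenerate critical point $\p_s+A_x:\Ww^0\to L^2$ is invertible, by
Fourier transform in $s$ and expansion in eigenfunctions of $A_x$. Identify
the bundles $u_s^*TM$ by parallel transport in $s$. By
lemma~\ref{le:decay} the coefficients of $A_{u_s}$ converge to those of
$A_{x^\pm}$. Cutting off the two ends yields, for some $R$,
\begin{equation}\label{eq:semi}
  \norm\xi_{\Ww^0}\le c\bigl(\norm{\Dd_u\xi}_2
  +\norm\xi_{L^2([-R,R]\times\Sigma)}\bigr).
\end{equation}
Both estimates hold for $\Dd_u^*$ as well. So both operators have closed
range in $L^2$ and finite dimensional kernel. By~(\ref{eq:regularity}) their
weak $L^2$ solutions lie in every $\Ww^m$, hence are smooth and bounded.
Conversely, a bounded solution $\xi$ lies in $L^2$: apply~(\ref{eq:semi}) to
$\beta(s/\ell)\xi$, where $\beta$ is a cutoff function, and let
$\ell\to\infty$. This proves the case $m=0$,
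and~(\ref{eq:regularity}) gives the general case.
\end{proof}

Let $\pi_K$ be the $L^2$ projection onto $K$. Let $T:L^2\to\Ww^0$ be the
operator that vanishes on $C$ and inverts $\Dd_u|_{K^\perp}$ on $C^\perp$.
It is bounded from $\Ll^m$ to $\Ww^m$ for every $m$, and
\begin{equation}\label{eq:T}
  T\Dd_u=1-\pi_K.
\end{equation}

\subsection{Compactness}\label{sec:compact}

Exhaust $U$ by compact sets $U_1\subset U_2\subset\cdots$. For $N\in\N$
consider the following sets.
\begin{itemize}
\item $\Qq_N(V)$ consists of the critical points with $\abs{dx}\le N$ whose
graph intersects $U_N$.
\item $\Pp_N(V)$ consists of the critical points with $\abs{dx}\le N$ and
$\norm\xi_2\le N\norm{A_x\xi}_2$ for all $\xi$.
\item $\Mm_N(V)$ consists of the trajectories that connect elements of
$\Pp_N(V)$, satisfy
$$
  \abs{d_tu}\le N,\qquad \abs{\p_su}\le Ne^{-\abs s/N},
$$
and admit a point $t$ with $\hat u(0,t)\in U_N$ and
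$\abs{\p_su(0,t)}\ge1/N$.
\end{itemize}

\begin{lemma}\label{le:compact}
Let $V_\nu\to V$ in $C^\infty$. Every sequence whose $\nu$-th term lies in
$\Qq_N(V_\nu)$ has a subsequence converging, uniformly with all
derivatives, to an element of $\Qq_N(V)$. The same is true for $\Pp_N$ and
$\Mm_N$. If $u_\nu\in\Mm_N(V_\nu)$ converges to $u$ in this sense, then the
following hold.
\begin{enumerate}
\item[\rm(a)] If $u$ is regular, so is $u_\nu$ for large $\nu$.
\item[\rm(b)] If the $u_\nu$ have the same limits $x^\pm$ as $u$, then
$u_\nu=\exp_u\zeta_\nu$ with $\zeta_\nu\to0$ in every $\Ww^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{le:apriori} and the Arzel\`a--Ascoli theorem give subsequences
converging in $C^\infty_{loc}$. By interpolation, each derivative of
$\p_su_\nu$ is bounded by $ce^{-\abs s/2N}$ with $c$ independent of $\nu$.
So the convergence is uniform on $Z$ and includes the asymptotic limits.
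The defining conditions are closed under such convergence. After parallel
transport, $\Dd_{u_\nu}$ tends to $\Dd_u$ in the operator norm, which
gives~(a). In~(b) each derivative of $\zeta_\nu$ tends to zero and is
bounded by $ce^{-\abs s/2N}$, so dominated convergence applies.
\end{proof}

By this lemma and~(\ref{eq:isolated}) the set $\Pp_N(V)$ is finite.

\section{Unique continuation}\label{sec:UC}

\subsection{Linear inequalities}

The following result goes back to Mizohata~\cite{Mi} and Saut and
Scheurer~\cite{SS}. Since we need it for vector valued maps, we recall the
proof. The weight is of the type used in~\cite{FI}.

\begin{theorem}\label{thm:UC}
Let $w:Z\to\R^L$ be smooth and assume that, for one choice of sign,
$$
  \abs{\pm\p_sw-\Delta w}\le c\,(\abs w+\abs{d_tw}).
$$
If $w$ vanishes on a nonempty open set, then $w=0$.
\end{theorem}

\begin{proof}
After a reflection and a shift in $s$ the sign is plus and $w=0$ on
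$(-2\delta,2\delta)\times\omega$ for some nonempty open $\omega$. In this
proof $\nabla$ refers to $\Sigma$. As $\Sigma$ is connected, there is a
function $\psi$ on $\Sigma$ all of whose critical points lie in $\omega$.
Set $\phi=e^{\beta\psi}$ and $\mu=\beta(1+\max\abs{\nabla^2\psi})\phi$. For
large $\beta$ we have on $\Sigma\setminus\omega$
\begin{equation}\label{eq:convex}
  \nabla^2\phi(e,e)+\mu\abs e^2>0\quad(e\ne0),\qquad
  \nabla^2\phi(\nabla\phi,\nabla\phi)>\mu\abs{\nabla\phi}^2.
\end{equation}
Fix $\kappa>\delta^{-2}\max\phi$ and set $\Phi=\phi-\kappa s^2$. Let
$\chi(s)$ have compact support in $(-2\delta,2\delta)$ and equal one on
$[-\delta,\delta]$. For $\lambda\ge1$ set $y=e^{\lambda\Phi}\chi w$. Then
$e^{\lambda\Phi}(\p_s-\Delta)(\chi w)=P_1y+P_2y$, where
$$
  P_1=-\Delta-\lambda^2\abs{\nabla\phi}^2+2\kappa\lambda s,\qquad
  P_2=\p_s+2\lambda\nabla\phi\cdot\nabla+\lambda\Delta\phi.
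$$
Integration by parts in each component gives
\begin{align*}
  2\inner{P_1y}{P_2y}&=\int_Z4\lambda\nabla^2\phi(\nabla y,\nabla y)
  +\bigl(4\lambda^3\nabla^2\phi(\nabla\phi,\nabla\phi)+O(\lambda)\bigr)\abs y^2,\\
  4\lambda\inner{P_1y}{\mu y}&=\int_Z4\lambda\mu\abs{\nabla y}^2
  -\bigl(4\lambda^3\mu\abs{\nabla\phi}^2+O(\lambda^2)\bigr)\abs y^2.
\end{align*}
Moreover
$\norm{P_1y}_2^2\ge4\lambda\inner{P_1y}{\mu y}-4\lambda^2\norm{\mu y}_2^2$.
By~(\ref{eq:convex}) it follows for large $\lambda$ that
\begin{align*}
  \lambda\norm{\nabla y}_2^2+\lambda^3\norm y_2^2
  &\le c\norm{P_1y+P_2y}_2^2\\
  &\le c\bigl(\norm{\nabla y}_2^2+\lambda^2\norm y_2^2
  +\norm{e^{\lambda\Phi}\chi'w}_2^2\bigr).
\end{align*}
Since $\Phi<0$ on the support of $\chi'$, the norm $\norm y_2$ stays
bounded as $\lambda\to\infty$. Since $\Phi>0$ near $s=0$, this forces
$w_0=0$.

Finally we use the Agmon--Nirenberg theorem~\cite{AN} in the form
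of~\cite[thm.~5.1]{W1}, for the operator $\Delta$ on $L^2(\Sigma,\R^L)$. It
says that a smooth solution of
$\norm{\p_sw_s-\Delta w_s}_2\le c\norm{w_s}_2
+c\abs{\inner{\Delta w_s}{w_s}}^{1/2}$ on an interval vanishes either for
all $s$ or for none. Hence $w=0$.
\end{proof}

Let $u$ be a connecting trajectory. The theorem applies to the solutions of
$\Dd_u\xi=0$ and of $\Dd_u^*\eta=0$, viewed as maps to $\R^L$. Examples are
$\p_su$ and, for stationary $u$, the elements of $\ker A_x$.
By~(\ref{eq:embedded}) it also applies to the difference of two connecting
trajectories.

\subsection{Separating one sheet}

\begin{proposition}\label{prop:sheets}
Let $u$ be a trajectory from $x^-$ to $x^+$ that meets an open set $U'$
disjoint from the graphs of $x^\pm$. Let $\eta\ne0$ be a smooth solution of
$\Dd_u^*\eta=0$. Then there are an open set $W\subset U'$, a smooth
function $\sigma:W\to\R$, and disjoint, relatively compact, open sets
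$\Omega_0\ne\emptyset$ and $\Omega_1$ with
$\hat u^{-1}(W)=\Omega_0\cup\Omega_1$ such that $\theta:=\sigma\circ\hat u$
has the following properties.
\begin{enumerate}
\item[\rm(a)] On $\Omega_0$ we have $\theta(s,t)=s$, the map $\hat u$ is
injective, and $\inner{\nabla\sigma(u)}\eta$ is everywhere positive or
everywhere negative.
\item[\rm(b)] On $\Omega_1$ the differential $d_t\theta$ is nowhere zero.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $\hat u$ is proper over $U'$, because $u_s\to x^\pm$ uniformly. It
is an immersion exactly where $\p_su\ne0$. Call $z\in\hat u^{-1}(U')$
{\bf good} if $\eta(z)\ne0$ and if $\p_su\ne0$ at every point of the fibre
$\hat u^{-1}(\hat u(z))$. By properness the good points form an open set
and their fibres are finite.

\step1 {\it There is a good point.}

The trajectory is not stationary, since it meets $U'$. By
theorem~\ref{thm:UC} there is a point $(s,t)\in\hat u^{-1}(U')$ at which
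$\p_su$ and $\eta$ are both nonzero. Choose a smooth function
$\ell:M\to\R$ with $d\ell(\p_su(s,t))\ne0$. By Sard's theorem there are
$s'$ arbitrarily close to $s$ such that $\ell(u(s',t))$ is a regular value
of $\ell\circ u(\cdot,t):\R\to\R$. Such points $(s',t)$ are good.

\step2 {\it There is a good point $z_0$, with fibre $\{z_0,\dots,z_n\}$,
and there are smooth functions $\phi_1,\dots,\phi_n$ near $z_0=(s_0,t_0)$
such that}
$$
  z_j=(\phi_j(z_0),t_0),\qquad u(\phi_j(s,t),t)=u(s,t),\qquad
  d_t\phi_j(z_0)\ne0.
$$

Take a good point $z_0$ whose fibre has the least possible number of
elements. Choose disjoint neighborhoods $O_j$ of the $z_j$ on which
$\hat u$ is an embedding. If $z=(s,t)$ is close to $z_0$, then $z$ is good
and its fibre lies in $\bigcup O_j$. By minimality the fibre has exactly
one point in each $O_j$. This point is
$(\hat u|_{O_j})^{-1}(\hat u(z))=:(\phi_j(z),t)$, so $\phi_j$ is smooth.

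Assume that, for some $j\ge1$, the differential $d_t\phi_j$ vanishes on a
nonempty open set. Then $\phi_j(s,t)=\phi(s)$ on some small open product
set $J\times\omega$. The maps $u_s$ and $u_{\phi(s)}$ agree on $\omega$.
The heat equation and the chain rule give, respectively, the two
identities
$$
  (\p_su)(\phi(s),t)=\p_su(s,t)=\phi'(s)\,(\p_su)(\phi(s),t).
$$
Hence $\phi(s)=s+b$, and $b\ne0$ because $O_0\cap O_j=\emptyset$. By
theorem~\ref{thm:UC} we have $u(s+b,t)=u(s,t)$ on all of $Z$. But a
periodic trajectory with a limit is stationary, a contradiction. So each
$d_t\phi_j$ is nonzero on an open dense set, and it suffices to move $z_0$
slightly.

\step3 {\it We prove the proposition.}

Near $\hat u(z_0)$ extend the function $s\circ(\hat u|_{O_0})^{-1}$ from
the submanifold $\hat u(O_0)$ to a smooth function $\sigma$ on
$\Sigma\times M$. We can achieve $\inner{\nabla\sigma(u)}\eta\ne0$ at
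$z_0$. If $\eta(z_0)$ is a multiple of $\p_su(z_0)$, this follows from
$\inner{\nabla\sigma(u)}{\p_su}=1$. Otherwise $(0,\eta(z_0))$ is not
tangent to $\hat u(O_0)$, and we add to $\sigma$ a suitable function that
vanishes on $\hat u(O_0)$.

Next differentiate the identity $\theta(\phi_j(s,t),t)=s$ at $z_0$ to get
$$
  \p_s\theta(z_j)\,\p_s\phi_j(z_0)=1,\qquad
  d_t\theta(z_j)=-\p_s\theta(z_j)\,d_t\phi_j(z_0).
$$
Thus $d_t\theta(z_j)\ne0$ for $j\ge1$. By properness, the preimage of a
small neighborhood $W$ of $\hat u(z_0)$ lies in arbitrarily small
neighborhoods of the $z_j$. Let $\Omega_0$ be its part near $z_0$ and
$\Omega_1$ the rest.
\end{proof}

\section{Transversality}\label{sec:trans}

\subsection{A second order Sard lemma}

Let $X,Y,X'$ be Banach spaces and let $F$ be a smooth map from a
neighborhood of the origin in $Y\times X$ to $X'$. Assume that $F(0,0)=0$
and that $D:=\p_xF(0,0)$ is Fredholm, with kernel $K$. Fix splittings
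$X=K\oplus X_1$ and $X'=C\oplus\im D$. Let $T:X'\to X_1$ vanish on $C$ and
invert $D|_{X_1}$ on $\im D$. For $y\in Y$ set
$\hat y:=(y,-T\p_yF(0,0)y)$. To a functional $\eta$ on $X'$ that
annihilates $\im D$ we associate the forms
$$
  L_\eta(y):=\eta\bigl(\p_yF(0,0)y\bigr),\qquad
  B_\eta(y):=\eta\bigl(d^2F(0,0)(\hat y,\hat y)\bigr).
$$

\begin{lemma}\label{le:sard}
Assume that for every such $\eta\ne0$ either $L_\eta\ne0$, or $B_\eta$ is
definite on subspaces of $Y$ of arbitrarily large finite dimension. Then
there are neighborhoods $Y_0\subset Y$ and $X_0\subset X$ of zero and a
nowhere dense set $\Bb\subset Y$ such that $\p_xF(y,x)$ is onto at every
zero $(y,x)$ of $F$ in $(Y_0\setminus\Bb)\times X_0$.
\end{lemma}

\begin{proof}
The case $C=0$ is clear, so let $C\ne0$. By the implicit function theorem,
near the origin the condition $F(y,\xi+w)\in C$, with $\xi\in K$ and
$w\in X_1$, is equivalent to $w=w(y,\xi)$ for a smooth map $w$. Moreover
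$\p_yw(0,0)=-T\p_yF(0,0)$. Set
$$
  f(y,\xi):=F\bigl(y,\xi+w(y,\xi)\bigr)\in C.
$$
The zeros of $F$ near the origin correspond to those of $f$, and at a zero
$\p_xF$ is onto if and only if $\p_\xi f$ is. Identify the annihilator of
$\im D$ with $C^*$, let $S$ be its unit sphere, and set
$g_\eta:=\eta\circ f$. Since $\eta\circ D=0$, the first and second
$y$-derivatives of $g_\eta$ at the origin are $L_\eta$ and $B_\eta$.

Set $r:=\dim K+\dim C$. By the hypothesis and compactness of $S$ there are
a finite dimensional subspace $H\subset Y$ and $\eps>0$ such that
\begin{equation}\label{eq:alternative}
  \p_yg_\eta(y,\xi)|_H\ne0\qquad\text{or}\qquad
  \operatorname{rank}\,\p_y^2g_\eta(y,\xi)|_{H\times H}\ge r
\end{equation}
for all $\eta\in S$, all $y\in Y_0:=\{\norm y<\eps\}$, and all
$\xi\in K_0:=\{\abs\xi<2\eps\}$. Define
$$
  \Bb:=\{y\in Y_0\mid\text{$f(y,\xi)=0$ and $\p_\xi f(y,\xi)$ is not onto
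  for some $\abs\xi\le\eps$}\}.
$$
This set is closed in $Y_0$. We show that it has measure zero in every
slice $P=(y_0+H)\cap Y_0$. Then it is nowhere dense and the lemma follows.

By~(\ref{eq:alternative}) the differential of the map
$$
  P\times K_0\times S\to H^*,\qquad
  (y,\xi,\eta)\mapsto\p_yg_\eta(y,\xi)|_H,
$$
has rank at least $r$ at each zero. Its domain has dimension $\dim H+r-1$.
So its zero set is covered by countably many submanifolds of dimension
$\dim H-1$, and projects to a null set $P_1\subset P$. Let
$\Omega\subset P\times K_0$ be the open set on which $\p_yf|_H$ is onto.
It contains $(P\setminus P_1)\times K_0$. The set $f^{-1}(0)\cap\Omega$ is
a manifold, and by Sard's theorem the critical values of its projection to
$P$ form a null set $P_2$. For $y\in P\setminus(P_1\cup P_2)$ the
derivative $\p_\xi f$ is onto at every zero of $f(y,\cdot)$ in $K_0$. Hence
$\Bb\cap P\subset P_1\cup P_2$.
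\end{proof}

\subsection{The Banach space of perturbations}\label{sec:Y}

Given an open set $U'\subset\Sigma\times M$, choose a sequence
$(h_i)_{i\ge0}$ in $C_0^\infty(U')$ that is dense for the $C^2$ norm. Set
$\eps_j:=2^{-j}(1+\max_{i\le j}\norm{h_i}_{C^j})^{-1}$. Following
Floer~\cite{F} define
$$
  Y=Y(U'):=\Bigl\{v\in\Yy(U')\Bigm|
  \norm v_Y:=\sum_{j\ge0}\eps_j\norm v_{C^j}<\infty\Bigr\}.
$$
This Banach space contains every $h_i$ and embeds continuously in
$\Yy(U')$.

Let $u$ be a trajectory for $V$ that connects nondegenerate critical points
$x^\pm$ which avoid $U'$. Fix $m>\frac12\dim\Sigma$. For $v\in Y$ and small
$\zeta\in\Ww^m$ let $\Ff_u(v,\zeta)$ be the left hand side
of~(\ref{eq:chart}) with $V$ replaced by $V+v$. Thus
\begin{equation}\label{eq:F}
  \Ff_u(v,\zeta)=\Dd_u\zeta+\Nn(\zeta,\nabla_t\zeta)-G_v(\zeta),\qquad
  G_v(\zeta):=E(\zeta)^{-1}\nabla v(\exp_u\zeta).
\end{equation}
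Since $G_v$ is the field $\nabla v$ written in normal coordinates about
$u$, we have $G_v(0)=\nabla v(u)$ and $dG_v(0)\zeta=\nabla_\zeta\nabla v$.

The map $\Ff_u$ is smooth with values in $\Ll^m$. Indeed $v$ vanishes to
infinite order along the graphs of $x^\pm$, so by lemma~\ref{le:decay} the
linear map $v\mapsto\nabla v(u)\in\Ll^m$ is bounded. Next, $\zeta$ and
$\nabla_t\zeta$ lie in $L^2(\R,H^m)\cap L^\infty(\R,H^m)$, and $H^m$ is an
algebra. On this space composition with $\Nn$ and with $G_v-G_v(0)$ is
smooth near zero, because these fibre maps preserve the zero section and
have bounded derivatives. The second one is linear in $v$, with all bounds
uniform for $\norm v_Y\le1$.

If $\tilde u=\exp_u\zeta$ is a connecting trajectory for $V+v$, then
$\Ff_u(v,\zeta)=0$ and $E(\zeta)$ conjugates $\p_\zeta\Ff_u(v,\zeta)$ to
the linearized operator of $\tilde u$. So by
proposition~\ref{prop:fredholm} the former is onto if and only if
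$\tilde u$ is regular.

We use lemma~\ref{le:sard} with $K$, $C$, and $T$ from
section~\ref{sec:fredholm}. The annihilator of the range of $\Dd_u$ is $C$,
acting by the $L^2$ product. For $\eta\in C$ and $h\in Y$
formula~(\ref{eq:F}) gives
\begin{equation}\label{eq:B}
  B_\eta(h)=\inner\eta{Q(\zeta_h)}-2\inner\eta{\nabla_{\zeta_h}\nabla h},
  \qquad \zeta_h:=T\bigl(\nabla h(u)\bigr).
\end{equation}
Here the quadratic form $Q$ is the second derivative of $\Nn$ at zero, so
$$
  \abs{Q(\zeta)}\le c\bigl(\abs\zeta^2+\abs{\nabla_t\zeta}^2\bigr)
$$
pointwise. We have $\eta\in L^2\cap L^\infty$, and
$\norm{\nabla h(u)}_2\le c\norm h_{C^2}$ because $\nabla h(x^\pm)=0$.
Hence~(\ref{eq:B}) defines a quadratic form on all of $\Yy(U')$ that is
bounded for the $C^2$ norm.

\subsection{Oscillating perturbations}

\begin{proposition}[Infinite rank]\label{prop:rank}
In the setting of section~\ref{sec:Y} assume that $u$ meets $U'$, and let
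$0\ne\eta\in C$. Then for every $r\in\N$ the form $B_\eta$ is definite on
some $r$-dimensional subspace of $Y$.
\end{proposition}

\begin{proof}
Let $W,\sigma,\theta,\Omega_0,\Omega_1$ be as in
proposition~\ref{prop:sheets}. For $\alpha\in C_0^\infty(W)$ and $k\in\N$
set
$$
  h^\alpha_k:=k^{-1}\alpha\sin(k\sigma)\in C_0^\infty(U'),\qquad
  \zeta_k:=T\bigl(\nabla h^\alpha_k(u)\bigr).
$$
The vector field $b:=(\alpha\nabla\sigma)\circ\hat u$ is a sum $b_0+b_1$,
where $b_i$ is smooth with compact support in $\Omega_i$. All error terms
below refer to $k\to\infty$ with $\alpha$ fixed.

\step1 {\it We have $\norm{\zeta_k}_2+\norm{\nabla_t\zeta_k}_2=O(k^{-1})$,
and $k\zeta_k-\sin(ks)\,b_0$ tends to zero in $L^2$ on compact subsets of
$Z$.}

Consider the compactly supported vector field
$$
  \rho_k:=\sin(ks)\,b_0+k^{-1}\cos(k\theta)\,\abs{d_t\theta}^{-2}\,b_1.
$$
It is well defined by proposition~\ref{prop:sheets}~(b). Both $\rho_k$ and
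$\nabla_t\rho_k$ are bounded uniformly in $k$, because $\sin(ks)$ does not
depend on $t$. On $\Omega_0$, where $\theta=s$, we have
$$
  \Dd_u\bigl(\sin(ks)\,b_0\bigr)=k\cos(k\theta)\,b_0+\sin(k\theta)\,\Dd_ub_0.
$$
On $\Omega_1$ the leading term of $\Dd_u\rho_k$ comes from
$$
  -\Delta\cos(k\theta)=k^2\abs{d_t\theta}^2\cos(k\theta)
  +k\,(\Delta\theta)\sin(k\theta)
$$
and equals $k\cos(k\theta)\,b_1$. The terms in which exactly one derivative
falls on $\cos(k\theta)$ are $\sin(k\theta)$ times a fixed vector field.
The remaining ones are $O(k^{-1})$. On the other hand
$$
  k\nabla h^\alpha_k(u)=k\cos(k\theta)\,b+\sin(k\theta)\,\nabla\alpha(u).
$$
The terms of order $k$ cancel in the difference, so
$$
  e_k:=k\nabla h^\alpha_k(u)-\Dd_u\rho_k=\sin(k\theta)\,b'+k^{-1}\cos(k\theta)\,b''
$$
with smooth fields $b',b''$ that are independent of $k$ and have compact
support in $\Omega_0\cup\Omega_1$. The full differential $d\theta$ is
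nowhere zero on this set. By the Riemann--Lebesgue lemma $e_k$ and
$\rho_k$ tend to zero weakly in $L^2$. Now~(\ref{eq:T}) gives
$$
  k\zeta_k=\rho_k-\pi_K\rho_k+Te_k.
$$
The term $\pi_K\rho_k$ tends to zero in $\Ww^0$, as $K$ has finite
dimension. The term $Te_k$ tends to zero weakly in $\Ww^0$. So it is bounded
in $\Ww^0$ and tends to zero in $L^2$ on compact sets. Both assertions
follow.

\step2 {\it We have}
\begin{equation}\label{eq:limit}
  \lim_{k\to\infty}B_\eta(h^\alpha_k)
  =\int_{\Omega_0}(\alpha\circ\hat u)^2\,\abs{\nabla\sigma(u)}^2\,
  \inner{\nabla\sigma(u)}\eta .
\end{equation}

By step~1 the first term in~(\ref{eq:B}) is $O(k^{-2})$. For the second one
note that
$$
  \nabla_\zeta\nabla h^\alpha_k
  =-k\sin(k\theta)\,\inner b\zeta\,\nabla\sigma(u)+O(\abs\zeta)
$$
pointwise. Both terms on the right are supported in the compact set
$\hat u^{-1}(\operatorname{supp}\alpha)$. So step~1 gives
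\begin{align*}
  B_\eta(h^\alpha_k)
  &=2\int_{\Omega_0\cup\Omega_1}\sin(k\theta)\,\inner b{k\zeta_k}\,
  \inner{\nabla\sigma(u)}\eta+O(k^{-1})\\
  &=2\int_{\Omega_0}\sin^2(ks)\,\abs{b_0}^2\,\inner{\nabla\sigma(u)}\eta+o(1).
\end{align*}
Since $2\sin^2(ks)$ tends weakly to one, this proves~(\ref{eq:limit}).

\step3 {\it We prove the proposition.}

Choose $r$ distinct points of $\hat u(\Omega_0)$ and bump functions about
them in $C_0^\infty(W)$ with disjoint supports. By
proposition~\ref{prop:sheets}~(a) the right hand side of~(\ref{eq:limit})
is a definite quadratic form in $\alpha$ on their span. This span has
finite dimension, so $\alpha\mapsto B_\eta(h^\alpha_k)$ is definite on it
for large $k$. Hence $B_\eta$ is definite on an $r$-dimensional subspace of
$C_0^\infty(U')$. Approximate a basis of this subspace in $C^2$ by members
of the sequence $(h_i)$. As $B_\eta$ is bounded for the $C^2$ norm, it is
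still definite on the resulting $r$-dimensional subspace of $Y$.
\end{proof}

\subsection{Generic potentials}

\begin{proof}[Proof of theorem~\ref{thm:local}]
Let $\Rr_N$ be the set of $V\in V_0+\Yy(U)$ for which all elements of
$\Mm_N(V)$ are regular. Let $\Rr_N'$ be the set for which all elements of
$\Qq_N(V)$ are nondegenerate. Both sets are open by
lemma~\ref{le:compact}, since surjectivity of an operator is an open
condition.

\step1 {\it The set $\Rr_N$ is dense.}

Fix $V\in V_0+\Yy(U)$. Let $U'$ be $U$ minus the graphs of the finitely
many elements of $\Pp_N(V)$, and let $Y=Y(U')$. Every $u\in\Mm_N(V)$ meets
$U'$. Indeed, for some $t$ the curve $\hat u(\cdot,t)$ passes through $U$
with nonzero velocity, and only finitely many points of $\{t\}\times M$
were removed. By proposition~\ref{prop:rank} the map $\Ff_u$ satisfies the
hypothesis of lemma~\ref{le:sard}. We obtain neighborhoods $Y_u\subset Y$
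and $X_u\subset\Ww^m$ of zero and a nowhere dense set $\Bb_u\subset Y$.

We claim that there is $\delta_u>0$ with the following property. If
$\norm v_Y<\delta_u$ and $u'\in\Mm_N(V+v)$ has uniform distance less than
$\delta_u$ from $u$, then $v\in Y_u$ and $u'=\exp_u\zeta$ with
$\zeta\in X_u$. Otherwise there are counterexamples $v_\nu\to0$ and
$u_\nu\to u$. By lemma~\ref{le:compact} we may assume that $u_\nu$
converges to $u$ uniformly with all derivatives. In particular its limits
$x_\nu^\pm$ converge to the limits $x^\pm$ of $u$. Now $x^\pm$ is a
critical point for $V+v_\nu$, with Hessian independent of $\nu$.
So~(\ref{eq:isolated}) holds for these potentials with uniform constants,
and $x^\pm_\nu=x^\pm$ for large $\nu$. Then lemma~\ref{le:compact}~(b)
yields a contradiction, which proves the claim.

By lemma~\ref{le:compact} the set $\Mm_N(V)$ is compact for the uniform
distance. So it is covered by finitely many open balls of radii
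$\delta_{u_i}$ about trajectories $u_i$. By the same lemma these balls
cover $\Mm_N(V+v)$ for all sufficiently small $v\in Y$. The set
$\bigcup_i\Bb_{u_i}$ is nowhere dense, so there are arbitrarily small
$v\in Y$ outside it. For these $v$ all elements of $\Mm_N(V+v)$ are
regular, that is $V+v\in\Rr_N$.

\step2 {\it The set $\Rr_N'$ is dense.}

Here the first order condition suffices, as in~\cite{W0}. Fix $V$, let
$Y=Y(U)$, and let $x\in\Qq_N(V)$. Formula~(\ref{eq:F}), with $u=x$ and
$\zeta$ independent of $s$, defines a smooth map from a neighborhood of
zero in $Y\times H^{m+2}$ to $H^m$. Its $\zeta$-derivative at the origin is
$A_x$, whose cokernel is $\ker A_x$. For $0\ne\eta\in\ker A_x$ we have
$L_\eta(h)=-\int_\Sigma\inner\eta{\nabla h(x)}$. By theorem~\ref{thm:UC} the
field $\eta$ does not vanish identically on the nonempty open set
$\{t\mid(t,x(t))\in U\}$. Every vector field along $x$ with compact support
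in this set is of the form $\nabla h(x)$ with $h\in C_0^\infty(U)$. Hence
$L_\eta(h_i)\ne0$ for some $i$, and lemma~\ref{le:sard} applies. By
lemma~\ref{le:compact} finitely many of the resulting neighborhoods cover
$\Qq_N(V+v)$ for all small $v$. We conclude as in step~1.

\step3 {\it Every $V\in\bigcap_N(\Rr_N\cap\Rr_N')$ satisfies {\rm(i)} and
{\rm(ii)}.}

A critical point that meets $U$ lies in some $\Qq_N(V)$, which gives~(i).
Let $u$ connect nondegenerate critical points and meet $U$. If $u$ is
stationary, it is regular by proposition~\ref{prop:fredholm}. If not, then
by theorem~\ref{thm:UC} the field $\p_su$ is nonzero at some point of
$\hat u^{-1}(U)$. Shift this point to $s=0$. By lemma~\ref{le:decay} the
shifted trajectory lies in $\Mm_N(V)$ for large $N$, so it is regular.
\end{proof}

\section{Heat flow homology}\label{sec:homology}

From now on $\Sigma=S^1$. We use the apriori estimate~\cite[thm.~3.5]{W1}:
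a smooth solution of~(\ref{eq:heat-loop}) on $\R\times S^1$ with
$\sup_s\Ss_V(u_s)\le a$ satisfies $\abs{\p_tu}\le c$. The proof given there
shows that $c$ depends only on $a$ and on a $C^2$ bound for $V$. Together
with lemma~\ref{le:apriori} this shows that $\Pp^a(V)$ is compact. So it is
finite if its elements are nondegenerate.

\begin{proposition}[Openness]\label{prop:open}
The potentials for which $\Ss_V$ is Morse--Smale below level $a$ form an
open subset of $C^\infty(S^1\times M)$.
\end{proposition}

\begin{proof}
Assume that $V$ has this property and is the limit of potentials $V_\nu$
that do not. For each $\nu$ there are then a connecting trajectory $u_\nu$
for $V_\nu$ of action at most $a$ and a bounded solution $\eta_\nu\ne0$ of
$\Dd_{u_\nu}^*\eta_\nu=0$. Indeed, if $\Pp^a(V_\nu)$ has a degenerate
element, take it as a stationary trajectory and take $\eta_\nu$ in the
kernel of its Hessian. Otherwise use proposition~\ref{prop:fredholm}.
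Rescale and shift so that
$$
  \sup_Z\abs{\eta_\nu}=1,\qquad \max_t\abs{\eta_\nu(0,t)}\ge\tfrac12.
$$
By the apriori estimate, lemma~\ref{le:apriori}, and interior estimates for
$\eta_\nu$, a subsequence of $(u_\nu,\eta_\nu)$ converges in
$C^\infty_{loc}$ to a pair $(u,\eta)$. Here $u$ solves the heat equation
for $V$, has bounded derivatives, and has action at most $a$. The field
$\eta$ is a nonzero bounded solution of $\Dd_u^*\eta=0$.

The action is bounded below, so $\p_su\in L^2(Z)$ and therefore
$\p_su_s\to0$ as $\abs s\to\infty$. Thus the accumulation points of $u_s$
at either end form a nonempty connected subset of the finite set
$\Pp^a(V)$. Hence $u$ connects two elements of $\Pp^a(V)$ and is regular.
The existence of $\eta$ contradicts proposition~\ref{prop:fredholm}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
Density is theorem~\ref{thm:local} for $U=S^1\times M$, and openness is
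proposition~\ref{prop:open}.

Let $\Ss_V$ be Morse--Smale and let $a$ be a regular value. The set
$\Oo^a_{reg}$ of~\cite{W1} consists of those admissible abstract
perturbations for which the perturbed action is Morse--Smale below level
$a$. It therefore contains zero, for every such $a$. For the elements of
$\Oo^a_{reg}$, the signed count of trajectories satisfies $\p\circ\p=0$
by~\cite[thm.~1.1]{W1}. By~\cite[thm.~A and sec.~1.1]{W2} the resulting
homology is isomorphic to $\mathrm H_*(\{\Ss_V\le a\})$, and for a
perturbation in $\Oo^a_{reg}\cap\Oo^b_{reg}$ these isomorphisms commute
with the maps induced by inclusion. With the zero perturbation and a fixed
choice of orientations, the complexes for the various $a$ are nested
subcomplexes of a single complex generated by $\Pp(V)$. The case $a=\infty$
follows by passing to the direct limit.
\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:fixed}]
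The set $\Pp^a(V_0)$ is finite. Two distinct elements of it agree at only
finitely many times, since they solve the same second order ODE. So there
is $t_0\in I$ at which the points $x(t_0)$, $x\in\Pp^a(V_0)$, are distinct.
Choose disjoint closed balls $B_x$ about them. Choose an open interval
$J\ni t_0$ with $\bar J\subset I$ such that $x(\bar J)$ lies in the interior
of $B_x$ for each $x$. Set
$$
  U:=J\times\Bigl(M\setminus\bigcup_xB_x\Bigr).
$$
For every $v\in\Yy(U)$ the elements of $\Pp^a(V_0)$ remain critical points,
with the same action and Hessian. Conversely, let $v_\nu\to0$ in $\Yy(U)$
and $x_\nu\in\Pp^a(V_0+v_\nu)$. By the apriori estimate a subsequence
converges to an element of $\Pp^a(V_0)$. Along it the graph of $x_\nu$
eventually misses $\bar U$, so that $x_\nu\in\Pp^a(V_0)$. This gives the
neighborhood $\Oo$.

A nonstationary trajectory $u$ between elements of $\Pp^a(V_0)$ has
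distinct limits, because the action decreases along it. So the path
$u(\cdot,t_0)$ joins two different balls, and $u$ meets $U$. Now density
follows from theorem~\ref{thm:local} and openness from
proposition~\ref{prop:open}.
\end{proof}

\end{document}
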